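\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\An}{\mathcal{A}_n}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Stochastic Shape Splines: a Pathwise Proof]{A Short Pathwise Proof of the Infinite-Dimensional Limit of Stochastic Shape Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vialard's theorem on the second-order stochastic model of shape evolution: the Hamiltonian equations of geodesics, with a white noise added to the momentum, have global solutions in $F_{-s}\times F_s$, and their landmark approximations converge almost surely. The norm of $F_s$ is diagonal in the Walsh basis, and one chain rule inequality supplies all the nonlinear estimates. Convergence then follows path by path from the lemmas of Gronwall and Fatou, with stochastic calculus used only in finite dimensions. The proof holds in every dimension and removes the extra regularity that was required of the initial conditions.
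\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To compare the growth of an organ across a population, computational anatomy needs random evolutions of shapes that can be simulated with finitely many points. Such a simulation is meaningful only if it stabilizes as points are added.

In the framework of large deformations by diffeomorphisms \cite{Younes}, a shape is a map $q$ from the torus $T_m$ to $\R^d$, moved by vector fields from a reproducing kernel Hilbert space $V$. Geodesics solve a Hamiltonian system for $q$ and a momentum $p$. Trouv\'e and Vialard \cite{TV} added a random force to the momentum equation and proved global existence for finitely many landmarks. Vialard \cite{V} then treated curves, surfaces and their higher-dimensional analogues through the system
\begin{equation}\label{sde}
\begin{cases}
dp_t=-\partial_qH(p_t,q_t)\,dt+f\,dB_t\,,\\
dq_t=\partial_pH(p_t,q_t)\,dt\,,
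\end{cases}
\end{equation}
where $B$ is a cylindrical Brownian motion on $L^2(T_m,\R^d)$ and $f$ is a function on $T_m$. He introduced a Hilbert space $F_s$ that contains the dyadic step functions, which represent landmarks. His main result \cite[Theorem 2]{V} has two parts:
\begin{itemize}
\item the solutions of \eqref{sde} in $F_{-s}\times F_s$, and those of its landmark approximations, exist for all time;
\item the approximations converge almost surely.
\end{itemize}
Later work has studied other stochastic dynamics of shapes, such as Langevin equations \cite{MS}, transport noise \cite{AHS} and Brownian motion on landmark manifolds \cite{HS}. We know of no other proof of Vialard's theorem.

The proof in \cite{V} develops the calculus of $F_s$ by induction over tensor products, constructs a stochastic integral in $F_{-s}$, and obtains convergence from mean square estimates, the Borel--Cantelli lemma and localization. It bounds the shape through the flow of diffeomorphisms. We replace these steps by three observations.

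First, the differences that define $F_s$ are changes of one binary digit, so the Walsh functions diagonalize its norm. The linear theory, including the construction of the noise, reduces to the convergence of one geometric series. Second, mixed differences obey a chain rule inequality which is triangular. It gives the product and composition estimates in all dimensions at once, and it bounds the shape without using flows. Third, for a fixed path of the noise, \eqref{sde} is an ordinary integral equation. For such an equation, one bounded subsequence of approximations forces the whole sequence to converge, and Fatou's lemma provides that subsequence.

Several ingredients are borrowed. The It\^o estimate of the energy and the Gronwall estimate of the momentum come from \cite{TV,V}. The pathwise treatment of additive noise is classical; see \cite{BT} for fluids and \cite{CDFM} for particle systems. The action of digit changes on Walsh functions is basic in Boolean Fourier analysis \cite{OD}. Estimates of mixed differences in mixed norms are standard for spaces of dominating mixed smoothness \cite{NS}, and discrete Fa\`a di Bruno formulas appear in \cite{DT}. Triangular Gronwall arguments are the usual way to bound higher derivatives of a flow \cite{Younes}.

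One point about hypotheses needs care. The statement of \cite[Theorem 2]{V} lists only the embedding $V\hookrightarrow C_b^{m+1}$. Its proof also needs a locally Lipschitz drift, which is obtained in \cite[Proposition 16]{V} for kernels with $m+2$ derivatives in each variable. We use a consequence of that same kernel assumption, and we show in the Appendix that the theorem is false if it is simply omitted. On the other hand, we drop the additional regularity of $(p_0,q_0)$ assumed in \cite{V}. No result of \cite{V} is used in our proofs.

\vspace{0.2cm}
\noindent
Section \ref{spaces} deals with the spaces $F_s$, and Section \ref{deterministic} with the equation driven by a fixed path. The noise and the energy estimate for landmarks are in Section \ref{landmarks}. Section \ref{solutions} proves the main result, Theorem \ref{main}, and then recovers the variant of \cite{V} with a state-dependent variance. Section \ref{conclusion} lists two open questions.

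\section{The Hilbert spaces $F_s$ and $F_{-s}$ in the Walsh basis}\label{spaces}

Fix $s=(s_1,\dots,s_m)$ with $s_*=\min_i s_i>1$, and identify $T_m$ with $[0,1)^m$. Functions take values in a finite-dimensional Euclidean space, and suprema over variables of $T_m$ are essential suprema. The letter $C$ denotes constants depending only on $s$, on the dimensions and, later, on $V$.

\subsection{Diagonalization of the norm}
For $l\in\N=\{0,1,\dots\}$, let $\phi_{i,l}$ be the measure-preserving involution of $T_m$ that changes the binary digit of weight $2^{-l-1}$ of the coordinate $y_i$. Put $\Delta_{i,l}g=g\circ\phi_{i,l}-g$. For $I\subset\{1,\dots,m\}$ and $j\in\N^I$, set
$$\Delta_j=\prod_{i\in I}\Delta_{i,j_i}\,,\qquad \omega_j=\prod_{i\in I}2^{j_is_i-2}\,.$$
For $I=\emptyset$ there is a single index $j$, with $\Delta_j=\mathrm{Id}$ and $\omega_j=1$.

\begin{defi}
The space $F_s$ consists of the functions $g\in L^2(T_m)$ for which
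$$|g|_{F_s}^2=\sum_I\sum_{j\in\N^I}\omega_j\,|\Delta_jg|_{L^2}^2<\infty\,.$$
Its dual is $F_{-s}$, and the pairing $(p,g)$ extends the scalar product of $L^2$.
\end{defi}

This is the space of \cite{V}. Indeed, for $m=1$ the term of index $l$ equals $2^{ls-1}\int|g(y+2^{-l-1})-g(y)|^2dy$, integrated over the left halves of the dyadic intervals of length $2^{-l}$. For $m>1$ we get $F_{s_1}\otimes\dots\otimes F_{s_m}$, as \eqref{diag} below shows.

Let $A=(A_1,\dots,A_m)$ be a tuple of finite subsets of $\N$. The Walsh function $w_A(y)$ is the product, over all $i$ and $l\in A_i$, of $(-1)^{\delta_{i,l}}$, where $\delta_{i,l}$ is the digit of weight $2^{-l-1}$ of $y_i$. These functions form an orthonormal basis of $L^2$. We have $\Delta_{i,l}w_A=-2w_A$ if $l\in A_i$, and $\Delta_{i,l}w_A=0$ otherwise. Writing $\hat g_A$ for the Walsh coefficients, Parseval's identity gives
\begin{equation}\label{diag}
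|g|_{F_{\pm s}}^2=\sum_A\lambda_A^{\pm1}|\hat g_A|^2\,,\qquad \lambda_A=\prod_{i=1}^m\Big(1+\sum_{l\in A_i}2^{ls_i}\Big)\,.
\end{equation}

Let $\An$ be the set of tuples with all $A_i\subset\{0,\dots,n-1\}$. The corresponding $w_A$ span the space $\Hn$ of functions that are constant on the dyadic cubes of side $2^{-n}$. By \eqref{diag}, the truncation $\Pi_n$ of the Walsh series to $\An$ is the orthogonal projection on $\Hn$ in each of $F_s$, $L^2$ and $F_{-s}$, and it converges strongly to the identity. Since exactly $2^l$ subsets of $\N$ have maximum $l$,
\begin{equation}\label{series}
\Lambda:=\sum_A\lambda_A^{-1}<\infty\,,\qquad \sum_{A\notin\An}\lambda_A^{-1}\le C\,2^{-n(s_*-1)}\,.
\end{equation}

\subsection{A chain rule inequality}
Write $y=(y_I,y_{I^c})$. For $j\in\N^I$, define
$$S_jg(y_I)=\sup_{y_{I^c}}|\Delta_jg(y)|\,,\qquad N_I(g)^2=\sum_{j\in\N^I}\omega_j\int S_jg(y_I)^2\,dy_I\,.$$
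Each $N_I$ is a seminorm, and $N_\emptyset(g)=|g|_\infty$.

\begin{lm}\label{equiv}
We have $|g|_{F_s}\le\sum_IN_I(g)$, and $N_I(g)\le\sqrt\Lambda\,|g|_{F_s}$ for every $I$.
\end{lm}

\begin{proof}
The first inequality follows from $|\Delta_jg|\le S_jg$. For the second, expand $g=\sum_{A'}g_{A'}(y_I)\,w_{A'}(y_{I^c})$ in the variables $y_{I^c}$ only. Let $\lambda_{A'}$ be the product in \eqref{diag} restricted to $i\notin I$. As $|w_{A'}|=1$, the Cauchy--Schwarz inequality gives
$$(S_jg)^2\le\Lambda\sum_{A'}\lambda_{A'}\,|\Delta_jg_{A'}|^2\,.$$
Multiply by $\omega_j$, integrate in $y_I$ and sum over $j\in\N^I$. By Parseval's identity, the result is at most $\Lambda\sum_A\lambda_A|\hat g_A|^2$.
\end{proof}

For a map $G$ between Euclidean spaces, $|G|_{l,\rho}$ denotes the largest norm of its derivatives of orders $0,\dots,l$ on the closed ball of radius $\rho$ about the origin.

\begin{prop}\label{chain}
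If $G$ is $C^m$, $q\in F_s$ and $|q|_\infty\le\rho$, then for every $I$,
\begin{equation}\label{fdb}
N_I(G\circ q)\le|G|_{m,\rho}\sum_{\pi}\prod_{J\in\pi}N_J(q)\,,
\end{equation}
where $\pi$ runs over the partitions of $I$ into nonempty blocks.
\end{prop}

\begin{proof}
For $I=\emptyset$ the sum equals $1$ and the claim is clear. Otherwise, fix $j\in\N^I$ and $y$, and define the interpolation
$$\tilde q(\theta)=\Big[\prod_{i\in I}(\mathrm{Id}+\theta_i\Delta_{i,j_i})\,q\Big](y)\,,\qquad\theta\in[0,1]^I\,.$$
Each factor is an averaging operator acting on one coordinate. Hence, for $J\subset I$, the derivative $\partial_J\tilde q=(\prod_{i\in J}\partial_{\theta_i})\tilde q$ is a convex combination of values of $\Delta_{j|J}\,q$ at points with the same coordinates $y_J$ as $y$. For almost every $y$ we thus have $|\tilde q|\le\rho$ and $|\partial_J\tilde q|\le S_{j|J}\,q(y_J)$.

At the vertices of $[0,1]^I$, the map $\tilde q$ takes the values of $q$ that enter $\Delta_jq(y)$. The fundamental theorem of calculus and the ordinary chain rule therefore give
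$$\Delta_j(G\circ q)(y)=\int_{[0,1]^I}\partial_I(G\circ\tilde q)\,d\theta=\sum_\pi\int_{[0,1]^I}d^{|\pi|}G(\tilde q)\big[(\partial_J\tilde q)_{J\in\pi}\big]\,d\theta\,.$$
Consequently
$$S_j(G\circ q)(y_I)\le|G|_{m,\rho}\sum_\pi\prod_{J\in\pi}S_{j|J}\,q(y_J)\,.$$
The factors of each product depend on disjoint groups of variables $(j|J,\,y_J)$, and $\omega_j=\prod_{J\in\pi}\omega_{j|J}$. So the weighted $L^2$ norm of the product in $(j,y_I)$ is $\prod_{J\in\pi}N_J(q)$. The triangle inequality concludes.
\end{proof}

\begin{corr}\label{calculus}
Let $R\ge1$, $\rho=\sqrt\Lambda R$ and $|q|_{F_s},|q'|_{F_s}\le R$. Then, for $G$ of class $C^m$ in \eqref{comp} and $C^{m+1}$ in \eqref{lip}, and for all $g,h\in F_s$,
\begin{align}
|G\circ q|_{F_s}&\le CR^m|G|_{m,\rho}\,,\label{comp}\\
|gh|_{F_s}&\le C\,|g|_{F_s}|h|_{F_s}\,,\label{prod}\\
|G\circ q-G\circ q'|_{F_s}&\le CR^m|G|_{m+1,\rho}\,|q-q'|_{F_s}\,.\label{lip}
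\end{align}
\end{corr}

\begin{proof}
Lemma \ref{equiv} and \eqref{fdb} give \eqref{comp}. For \eqref{prod}, normalize $g$ and $h$, and apply \eqref{comp} to the product map and $q=(g,h)$. For \eqref{lip}, write
$$G\circ q-G\circ q'=\int_0^1dG\big(q'+\theta(q-q')\big)(q-q')\,d\theta$$
and use Minkowski's inequality, \eqref{prod} and \eqref{comp}.
\end{proof}

By \eqref{prod}, multiplication by a scalar or matrix valued $g\in F_s$ extends to $F_{-s}$ through $(gp,h)=(p,g^Th)$, and $|gp|_{F_{-s}}\le C|g|_{F_s}|p|_{F_{-s}}$.

\section{The deterministic system driven by a path}\label{deterministic}

Let $P=F_{-s}$ and $Q=F_s$, both with values in $\R^d$, and let $E=P\times Q$. The space $V$ is a Hilbert space of vector fields on $\R^d$ with reproducing kernel $k$. Up to the end of Section \ref{solutions} we assume the following.
\begin{description}
\item[H0] Every $v\in V$ is $C^{m+1}$, and $|v|_{m+1,\infty}\le K|v|_V$.
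\item[H1] Every $v\in V$ is $C^{m+2}$, and $|v|_{m+2,\rho}\le K_\rho|v|_V$ for each finite $\rho$.
\end{description}

\begin{rem}
Hypothesis \textbf{H0} is that of \cite{V}, and \textbf{H1} follows from the kernel assumption of \cite[Proposition 16]{V}. Indeed, if a scalar kernel $\kappa$ has continuous derivatives up to order $r$ in each variable, then every $u$ in its reproducing kernel space is $C^r$, with $|\partial^\alpha u(a)|^2\le|u|^2\,\partial_1^\alpha\partial_2^\alpha\kappa(a,a)$ for $|\alpha|\le r$ \cite[Corollary 4.36]{SC}. Apply this to each component of $v$. We use \textbf{H1} only to prove Proposition \ref{drift}, so it may be replaced everywhere by the conclusion of that proposition.
\end{rem}

For $x=(p,q)\in E$, the form $u\mapsto(p,u\circ q)$ is continuous on $V$, by \eqref{comp} and \textbf{H0}. Define the velocity field $v_x\in V$, the Hamiltonian $H$ and the drift $b=(-\partial_qH,\partial_pH)$ by
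$$\langle v_x,u\rangle_V=(p,u\circ q)\,,\qquad H(x)=\tfrac12|v_x|_V^2\,,\qquad b(x)=\big(-(dv_x\circ q)^Tp\,,\ v_x\circ q\big)\,.$$

\begin{prop}\label{drift}
The map $b:E\to E$ is Lipschitz on bounded sets.
\end{prop}

\begin{proof}
Let $x,x'$ range over a bounded set. By \eqref{comp}, \eqref{lip} and \textbf{H0}, the map $x\mapsto(p,u\circ q)$ is bounded and Lipschitz, uniformly in $|u|_V\le1$. So $x\mapsto v_x\in V$ is bounded and Lipschitz. With $G_x$ equal to $v_x$ or to $dv_x$, write
$$G_x\circ q-G_{x'}\circ q'=(G_x-G_{x'})\circ q+(G_{x'}\circ q-G_{x'}\circ q')\,.$$
Both terms are $O(|x-x'|)$ in $F_s$: the first by \eqref{comp} and \textbf{H0}, the second by \eqref{lip} and \textbf{H1}. Finally, the product $F_s\times F_{-s}\to F_{-s}$ is continuous and bilinear.
\end{proof}

Write $\|X\|_T=\sup_{t\le T}|X_t|$. Given a continuous path $z:[0,T]\to E$ whose $Q$ component is constant in time, we consider continuous solutions $X=(p,q)$ of
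\begin{equation}\label{forced}
X_t=z_t+\int_0^tb(X_r)\,dr\,.
\end{equation}

\begin{prop}\label{apriori}
There is a nondecreasing function $\Psi:\R_+\to\R_+$, independent of $T$ and $z$, such that every solution of \eqref{forced} satisfies
$$\|X\|_T\le\Psi(M)\,,\qquad M=\|z\|_T+\int_0^T|v_{X_t}|_V\,dt\,.$$
\end{prop}

\begin{proof}
Put $\nu_t=|v_{X_t}|_V$, so that $\int_0^T\nu_t\,dt\le M$. The seminorms $N_I$ are continuous on $Q$, and we apply them to $q_t=q_0+\int_0^tv_{X_r}\circ q_r\,dr$. First, $N_\emptyset(q_t)\le CM$. For $I\ne\emptyset$, \eqref{fdb} and \textbf{H0} give
$$N_I(q_t)\le\sqrt\Lambda\,M+K\int_0^t\nu_r\Big(N_I(q_r)+\sum_{\pi\ne\{I\}}\prod_{J\in\pi}N_J(q_r)\Big)dr\,.$$
The last sum involves only proper subsets $J$ of $I$. By induction on $|I|$ and Gronwall's lemma, every $N_I(q_t)$ is bounded by a nondecreasing function of $M$. Lemma \ref{equiv} then gives $|q_t|_Q\le R$ for some nondecreasing $R=R(M)\ge1$. By \eqref{comp} applied to $dv_{X_r}$,
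$$|p_t|_P\le M+CR^m\int_0^t\nu_r\,|p_r|_P\,dr\,,$$
so $|p_t|_P\le M\exp(CR^mM)$.
\end{proof}

The next lemma yields existence and convergence together.

\begin{lm}\label{approx}
Let $X^n$ solve \eqref{forced} on $[0,T]$ for a path $z^n$. Assume that $\|z^n-z\|_T\to0$ and $\liminf_n\|X^n\|_T<\infty$. Then \eqref{forced} has a unique solution $X$ for the path $z$, and $\|X^n-X\|_T\to0$.
\end{lm}

\begin{proof}
Suppose that two solutions $X,X'$, with paths $z,z'$, stay during $[0,t]$ in a ball on which $b$ is $L$-Lipschitz. By Gronwall's lemma,
\begin{equation}\label{gron}
\|X-X'\|_t\le e^{LT}\|z-z'\|_T\,.
\end{equation}
This proves uniqueness.

Take $R>\liminf_n\|X^n\|_T$, and let $L$ correspond to the closed ball of radius $R+1$. Choose $n_0$ such that $\|X^{n_0}\|_T\le R$ and $e^{LT}\|z^n-z^{n_0}\|_T<1$ for all $n\ge n_0$. For such $n$ we have $|X^n_0|<R+1$. If $t$ were the first time with $|X^n_t|=R+1$, then \eqref{gron} would give $|X^n_t-X^{n_0}_t|<1$, a contradiction. So all these $X^n$ stay in the ball, and by \eqref{gron} they form a Cauchy sequence in $C([0,T],E)$. The limit solves \eqref{forced}.
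\end{proof}

\section{The stochastic model for landmarks}\label{landmarks}

The Walsh coefficients $\beta^A$ of the cylindrical Brownian motion $B$ are independent standard Brownian motions in $\R^d$. The process $B^n=\sum_{A\in\An}\beta^Aw_A$ is a standard Brownian motion in the Euclidean space $(\Hn,|\cdot|_{L^2})$. It coincides with the truncated Haar expansion used in \cite{V}, since both are the projection of $B$ on $\Hn$. By Doob's inequality and \eqref{series},
$$\Ex\sum_A\lambda_A^{-1}\sup_{t\le T}|\beta^A_t|^2\le4dT\Lambda<\infty\,.$$
The series is thus almost surely finite, and \eqref{diag} shows that
\begin{equation}\label{noise}
B^n\to B\quad\text{in }C([0,T],P)\text{ almost surely.}
\end{equation}

Let $E_n=\Hn\times\Hn$ and $N=2^{nm}$. If $x\in E_n$ takes the values $(p_i,q_i)$ on the $N$ dyadic cubes, then
$$v_x=\frac1N\sum_ik(\cdot,q_i)p_i\,,\qquad H(x)=\frac1{2N^2}\sum_{i,j}p_i^Tk(q_i,q_j)p_j\,.$$
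This is the Hamiltonian of $N$ landmarks. It is $C^1$, because \textbf{H0} and Taylor's formula make $a\mapsto k(\cdot,a)p_i$ a $C^1$ map into $V$. The drift $b$ preserves $E_n$. Differentiating $\frac12|v_x|_V^2$ shows that $b=(-\partial_qH,\partial_pH)$ on $E_n$, with gradients taken in $L^2$. In particular $dH(x)[b(x)]=0$.

For a bounded and locally Lipschitz map $\sigma:E_n\to L(\Hn)$, consider the finite-dimensional equation
\begin{equation}\label{landsde}
dX_t=b(X_t)\,dt+\big(\sigma(X_t)\,dB^n_t,\,0\big)\,,\qquad X_0=x_0\in E_n\,.
\end{equation}

\begin{prop}\label{energy}
Assume that, for all $x=(p,q)\in E_n$,
\begin{equation}\label{trace}
\sum_eH(\sigma(x)e,q)\le c\,,
\end{equation}
where $e$ runs over an $L^2$-orthonormal basis of $\Hn$. Then the solution of \eqref{landsde} exists for all time, and
\begin{equation}\label{action}
\Ex\int_0^T|v_{X_t}|_V^2\,dt\le2TH(x_0)+cT^2\,.
\end{equation}
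If $\sigma$ is the multiplication by a matrix valued $g\in\Hn$, then \eqref{trace} holds with $c=\frac12K^2|g|_{L^2}^2$.
\end{prop}

\begin{proof}
Let $\tau_R$ be the first time at which $|X_t|\ge R$, and let $\tau=\lim_R\tau_R$ be the explosion time. As $H$ is quadratic in $p$ and $q_t$ is $C^1$ in time, It\^o's formula applies and gives
$$dH(X_t)=\big(\sigma(X_t)\,dB^n_t,\ v_{X_t}\circ q_t\big)+\sum_eH(\sigma(X_t)e,q_t)\,dt\,.$$
Hence $\Ex H(X_{t\wedge\tau_R})\le H(x_0)+ct$. Integrating in $t$ and letting $R\to\infty$, we obtain \eqref{action} with the integral stopped at $T\wedge\tau$. That integral is therefore almost surely finite.

Before $\tau$, the process $X$ solves \eqref{forced} with $z_t=x_0+(\int_0^{t}\mathbf 1_{r<\tau}\,\sigma(X_r)\,dB^n_r,0)$. This path is continuous on $[0,T]$ because $\sigma$ is bounded. Proposition \ref{apriori} bounds $X$ on $[0,T\wedge\tau_R]$ independently of $R$, so $\tau>T$ almost surely.

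For the last claim, note that the sum in \eqref{trace} is a trace and does not depend on the basis. Take the basis $e=\sqrt N\,\mathbf 1_D\,e_l$, with $D$ a dyadic cube and $e_l$ a coordinate vector. By \textbf{H0},
$$2H(ge,q)\le K^2|ge|_{L^1}^2=K^2N^{-1}|g(D)e_l|^2\,,$$
and it remains to sum over $D$ and $l$.
\end{proof}

\section{Solutions to the SDE on $P\times Q$}\label{solutions}

\subsection{The main theorem}
A solution of \eqref{sde} with initial condition $x_0=(p_0,q_0)$ is a continuous adapted process in $E$ that satisfies \eqref{forced} with $z_t=(p_0+fB_t,\,q_0)$.

\begin{theo}\label{main}
Assume \textbf{H0} and \textbf{H1}. Let $x_0\in F_{-s}\times F_s$, and let $f\in F_s$ be scalar or matrix valued. Put $x_0^n=(p_0^n,q_0^n)=(\Pi_np_0,\Pi_nq_0)$ and $f^n=\Pi_nf$.
\begin{enumerate}
\item The landmark system with initial condition $x_0^n$ and noise $f^ndB^n$ has a solution $X^n$ for all time.
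\item The system \eqref{sde} has a unique solution $X$ starting from $x_0$, defined for all time.
\item Almost surely, $\sup_{t\le T}|X^n_t-X_t|_{F_{-s}\times F_s}\to0$ for every $T$.
\end{enumerate}
Statements (1) and (3) also hold for the approximations driven by $f^ndB$ instead of $f^ndB^n$.
\end{theo}

\begin{proof}
We identify a scalar $f$ with $f\,\mathrm{Id}$. Statement (1) is Proposition \ref{energy}. Fix an integer $T$. The process $X^n$ solves \eqref{forced} with $z^n_t=(p_0^n+f^nB^n_t,\,q_0^n)$. By \eqref{noise} and the continuity of the product, $\|z^n-z\|_T\to0$ almost surely.

The numbers $H(x_0^n)$ and $|f^n|_{L^2}$ are bounded, so the right-hand side of \eqref{action} is bounded in $n$. By Fatou's lemma,
$$\liminf_n\int_0^T|v_{X^n_t}|_V^2\,dt<\infty\quad\text{almost surely.}$$
The Cauchy--Schwarz inequality and Proposition \ref{apriori} then give $\liminf_n\|X^n\|_T<\infty$ almost surely. Lemma \ref{approx}, applied to each path, yields a unique solution $X$ on $[0,T]$ and the convergence $\|X^n-X\|_T\to0$. The process $X$ is adapted, as a limit of adapted processes. Since $T$ is an arbitrary integer, (2) and (3) follow.

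Finally, (2) applied to $x_0^n$ and $f^n$ gives a global solution $\tilde X^n$ with noise $f^ndB$. Its driving path $(p_0^n+f^nB,\,q_0^n)$ also converges to $z$. Lemma \ref{approx}, applied to the sequence $X,\tilde X^1,X,\tilde X^2,\dots$, shows that $\|\tilde X^n-X\|_T\to0$.
\end{proof}

\subsection{A state-dependent variance}
The source \cite{V} deduces its theorem from a statement in which the variance depends on the state \cite[Proposition 19]{V}. We did not need that statement, but our estimates also prove it, with the help of the standard theory of equations in Hilbert spaces \cite[Chapters 4 and 7]{DZ}. We use two facts from that theory. Equations with a globally Lipschitz drift and a globally Lipschitz Hilbert--Schmidt diffusion have unique global solutions. Also, by It\^o's isometry and Doob's inequality, for a predictable $\Sigma$ with values in $L(P)$ and any set $\mathcal B$ of indices,
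\begin{equation}\label{doob}
\Ex\sup_{t\le T}\Big|\sum_{A\in\mathcal B}\int_0^t\Sigma_r(w_A\,d\beta^A_r)\Big|_P^2\le4d\sum_{A\in\mathcal B}\lambda_A^{-1}\ \Ex\int_0^T|\Sigma_r|_{L(P)}^2\,dr\,.
\end{equation}

\begin{prop}\label{general}
Let $\sigma:E\to L(P)$ be bounded, and Lipschitz on bounded sets. Assume that $\sigma(x)\Hn\subset\Hn$ for $x\in E_n$, and that \eqref{trace} holds with $c$ independent of $n$. Let $x_0^n\in E_n$ satisfy $\sum_n|x_0^n-x_0|^2<\infty$. Then $dX=b(X)dt+(\sigma(X)dB,0)$ has a unique global solution starting from $x_0$. The solutions $X^n$ of \eqref{landsde} starting from $x_0^n$ converge to it almost surely, uniformly on bounded time intervals.
\end{prop}

The condition of \cite{V} on the initial data is $\sum_nn^{2\alpha}|x_0^{n+1}-x_0^n|^2<\infty$ for some $\alpha>1$. It implies ours, since it gives $|x_0^n-x_0|^2=O(n^{1-2\alpha})$.

\begin{proof}
Fix $T$. By \eqref{action} and \eqref{doob}, the variables $M$ that Proposition \ref{apriori} attaches to the $X^n$ are bounded in mean square. Hence
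$$\ve(R):=\sup_n\Pb(\|X^n\|_T\ge R-1)\to0\quad\text{as }R\to\infty\,.$$
Compose $b$ and $\sigma$ with the radial projection on the ball of radius $R$. The new coefficients are globally Lipschitz; let $Y^n$ and $Y$ be the corresponding solutions. Subtract their equations and split $B=B^n+(B-B^n)$. Then \eqref{doob}, \eqref{series} and Gronwall's lemma give
$$\Ex\|Y^n-Y\|_T^2\le C_{R,T,\sigma}\big(|x_0^n-x_0|^2+2^{-n(s_*-1)}\big)\,.$$
This is summable in $n$, so $\|Y^n-Y\|_T\to0$ almost surely.

The processes $Y^n$ and $X^n$ agree until their norm reaches $R$. By Fatou's lemma, $\Pb(\|Y\|_T\ge R)\le\ve(R)$. On the event $\|Y\|_T<R$, we have $X^n=Y^n$ on $[0,T]$ for large $n$, so $X^n\to Y$, and $Y$ satisfies the original equation. Letting $R\to\infty$ proves existence and convergence. Uniqueness holds because any solution agrees with $Y$ until its norm reaches $R$.
\end{proof}

\section{Conclusion and open perspectives}\label{conclusion}

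The convergence of the landmark approximations rests on the deterministic inequality \eqref{fdb} and on the finite-dimensional energy bound \eqref{action}. Apart from \eqref{action}, the proof of Theorem \ref{main} uses only the convergence of the driving paths in $C([0,T],E)$. It would therefore apply to other discretizations and other forces whenever such a bound is available.

We leave two questions open. We do not know whether \eqref{forced} has a global solution for every continuous path, which would remove It\^o's formula from the argument. Also, the initial momentum in the example below is not a function, and we do not know whether \textbf{H0} alone suffices when $p_0\in L^2$.

\section{Appendix}

This appendix is not used above. It shows that some assumption beyond \textbf{H0} is necessary, even without noise and for initial conditions with the extra regularity of \cite{V}. (The condition on the momentum is printed there as $p_0\in F_{s''}$, and used in the proof as $p_0\in F_{-s''}$.) The mechanism is the classical loss of uniqueness at the top of a potential hill that is not $C^2$.

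\begin{prop}
Let $m=1$, $d=3$, $f=0$ and $1<s''<s<s'<2$. There are a space $V$ satisfying \textbf{H0} and data $(p_0,q_0)\in F_{-s''}\times F_{s'}$ for which the landmark approximations do not converge in $C([0,T],E)$ for some $T$.
\end{prop}

\begin{proof}
Choose $a>1$ with $a^2<2^{s''-1}$, and then $\gamma\in(3/2,2)$ with $4^{2-\gamma}<a$.

\emph{The data.} For $j\ge1$, let $\chi_j$ equal $1$ on the left half of $[2^{-j},2^{1-j})$, $-1$ on its right half, and $0$ elsewhere. Its Walsh expansion involves only sets with maximum $j$. Thus $\Pi_n\chi_j=\mathbf 1_{j<n}\chi_j$. Also, for each $t>0$, the $\chi_j$ are orthogonal in $F_{\pm t}$, with squared norms comparable to $2^{j(\pm t-1)}$. Therefore
$$\eta_0=\sum_j2^{-j}\chi_j\in F_{s'}\,,\qquad\mu=\sum_j(2a)^j\chi_j\in F_{-s''}\,.$$
Take $q_0=(0,\eta_0,0)$ and $p_0=(0,0,1+\mu)$.

\emph{The space $V$.} Let $\kappa$ be smooth with compact support and equal to $1$ on $[-1,1]$. Put $\ve_j=(-1/4)^j$, $U_1=0$ and
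$$U_j(\xi)=\kappa(\xi)\big((\xi+\ve_j)^2+\ve_j^2\big)^{\gamma/2}\qquad(j\ge2)\,.$$
The function $y\mapsto|y|^\gamma$ on $\R^2$ is locally Lipschitz, its gradient is $(\gamma-1)$-H\"older, and its Hessian is $O(|y|^{\gamma-2})$. So $D_j=U_j-U_{j+1}$ satisfies, uniformly in $\xi$,
$$D_j=O(4^{-j})\,,\qquad D_j'=O(2^{-j})\,,\qquad D_j''=O(4^{j(2-\gamma)})\,.$$
Let $\psi$ be smooth, odd and supported in $3/4<|\eta|<3/2$, with $\psi(1)=1$. The series
$$g(\xi,\eta)=\sum_{j\ge1}a^{-j}D_j(\xi)\,\psi(2^j\eta)$$
converges in $C^2_b(\R^2)$. Denote by $\xi,\eta$ the first two coordinates of $\R^3$, and let $V$ have the orthonormal basis $(1,0,0)$, $(0,0,1+g(\xi,\eta))$. Then \textbf{H0} holds.

\emph{The motion.} In the landmark system of level $n\ge2$, the second component of $q$ and the third component of $p$ do not move. The first component of $q$ is a function $\xi_n(t)$ of time alone, whose derivative is the integral of the first component of $p$. It follows that
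$$\ddot\xi_n=-\Phi_n(\xi_n)\,\Phi_n'(\xi_n)\,,\qquad\xi_n(0)=\dot\xi_n(0)=0\,,$$
where, since $g$ is odd in $\eta$,
$$\Phi_n(\xi)=\int_0^1(1+\Pi_n\mu)\big(1+g(\xi,\Pi_n\eta_0)\big)\,dy=1+\sum_{j=1}^{n-1}a^jg(\xi,2^{-j})=1-U_n(\xi)\,.$$
Conservation of energy reads
$$\dot\xi_n^2=\big(U_n(\xi_n)-U_n(0)\big)\big(2-U_n(\xi_n)-U_n(0)\big)\,.$$

If $n$ is odd, then $U_n'(0)<0$ and the right-hand side is negative for small $\xi_n>0$. Hence $\xi_n\le0$ at all times.

If $n$ is even, then on $[0,1/4]$ we have $U_n\le1/2$ and $U_n'(\xi)\ge\frac\gamma2(\xi+\ve_n)^{\gamma-1}>0$. So $\xi_n$ increases with $\dot\xi_n^2\ge\frac12\xi_n^\gamma$ until it reaches $1/4$. This happens no later than $T=\sqrt2\int_0^{1/4}\xi^{-\gamma/2}d\xi$, which is finite and independent of $n$.

Thus $\|X^n-X^{n+1}\|_T\ge1/4$ for every even $n\ge2$.
\end{proof}

\end{document}
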